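# A short proof that high-dimensional expansion implies amplified local testability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaufman and Oppenheim proved that in an expanding two-layer system, every small and locally small set of constraints has a unique neighbor. They deduced that codes modelled over such systems are amplified locally testable. We give a one-page proof of their expansion theorem, using one union bound and one application of Cauchy–Schwarz. It covers their whole parameter range, uses only their combinatorial notion of expansion, and improves their bounds. An appendix shows that the exponent 3 in the resulting testability theorem is optimal.

## 1. Setting and results

The definitions are those of [KO]. Theorem numbers refer to its arXiv version of July 2021.

### 1.1 Definitions

**Expanders.** Consider a loopless graph on a finite set $W$ with symmetric weights $m(x,y)\ge0$. Put $m(U,U')=\sum_{x\in U,\,y\in U'}m(x,y)$ and $m(U)=m(U,W)$. For $\lambda\ge0$, the graph is a *$\lambda$-expander* if
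$$m(U,W\setminus U)\ge(1-\lambda)\frac{m(U)\,m(W\setminus U)}{m(W)}\qquad\text{for all }U\subseteq W.$$
This is weaker than having second eigenvalue at most $\lambda$. Subtracting both sides from $m(U)$ gives the Alon–Chung inequality [AC], the only consequence we use:
$$m(U,U)\le m(U)\Big(\lambda+\frac{m(U)}{m(W)}\Big).\tag{1}$$

**Systems.** An *$(s,k,K)$-two-layer system* $X=(V,E,T)$ consists of a finite set $V$, a family $E$ of $k$-subsets covering $V$, and a family $T$ of $K$-subsets of $E$ covering $E$. For each $\sigma\in T$, a vertex that lies in some member of $\sigma$ must lie in at least $2$ and at most $s$ members.

Each $\sigma\in T$ has a weight $w(\sigma)>0$. For $\tau\in E$ and $v\in V$ put
$$w(\tau)=\sum_{\sigma\ni\tau}w(\sigma),\qquad w(v)=\sum_{\sigma:\ v\in\bigcup\sigma}w(\sigma).$$
The weight of a collection is the sum of the weights of its elements. For $A\subseteq E$ write $A_v=\{\tau\in A:v\in\tau\}$.

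There are three kinds of graphs.

- The *ground graph* on $V$ has weights $m_{\rm gr}(u,v)=w(E_u\cap E_v)$ for $u\ne v$.
- The *link* of $v$, on $E_v$, has weights $m_v(\tau,\tau')=\sum_{\sigma\ni\tau,\tau'}w(\sigma)$ for $\tau\ne\tau'$.
- The *non-intersecting graph* on $E$ has weights $m_{\rm ni}(\tau,\tau')=\sum_{\sigma\ni\tau,\tau'}w(\sigma)$ for disjoint $\tau,\tau'$, and weight $0$ otherwise.

We suppose that these are $\lambda_{\rm gr}$-, $\lambda_{\rm loc}$- and $\lambda_{\rm ni}$-expanders respectively.

For $\tau\in\sigma\in T$, count the members of $\sigma$ disjoint from $\tau$. Let $Q_{\min}$ and $Q_{\max}\le K$ be the extreme values of this count, and put $R=Q_{\min}/Q_{\max}$. If the non-intersecting graph has no edges, omit every term and condition below that involves $\lambda_{\rm ni}$ or $R$. Otherwise assume $R>0$, since the theorem of [KO] is vacuous for $R=0$.

Directly from the definitions, the degrees satisfy
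$$\begin{gathered}m_{\rm gr}(v)=(k-1)w(E_v),\qquad w(\tau)\le m_v(\tau)\le(s-1)w(\tau),\\ Q_{\min}w(\tau)\le m_{\rm ni}(\tau)\le Q_{\max}w(\tau).\end{gathered}\tag{2}$$

**Unique neighbors.** The density, local densities and unique neighbors of $A\subseteq E$ are
$$\varepsilon=\frac{w(A)}{w(E)},\qquad f(v)=\frac{m_v(A_v)}{m_v(E_v)},\qquad \partial A=\{\sigma\in T:|\sigma\cap A|=1\}.$$
A vertex is *$\delta$-large* if $f(v)\ge\delta$. The set $A$ is *$(\delta,\alpha)$-locally small* if
$$\sum_{v\ \delta\text{-large}}m_v(A_v)\le\alpha\,w(A).$$
The system has the *$((\delta,\alpha),\varepsilon_0)$-unique neighbor property* if $\partial A\neq\emptyset$ for every nonempty $(\delta,\alpha)$-locally small $A$ with $\varepsilon<\varepsilon_0$.

### 1.2 The expansion theorem

Fix $0<\delta<1/(s-1)$ and $0\le\alpha<1$, and put
$$d=(s-1)\delta,\qquad \eta=(1-\alpha)(1-d).$$

**Theorem 1.** *Every nonempty $(\delta,\alpha)$-locally small set $A\subseteq E$ of density $\varepsilon$ satisfies*
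$$\frac{w(\partial A)}{w(A)}\ \ge\ \eta-(s-1)k\lambda_{\rm loc}-(s-1)^2k\big((k-1)\lambda_{\rm gr}+\sqrt\varepsilon\big)-K\Big(\lambda_{\rm ni}+\frac\varepsilon R\Big).$$

The main theorem of Kaufman and Oppenheim [KO, Main Theorem 1; formally Theorems 4.12 and 4.13] asserts the $((\delta,\alpha),\varepsilon_0)$-unique neighbor property with the parameters in the middle column below.

| | [KO] | This paper |
|---|---|---|
| $\lambda_{\rm loc}\le$ | $\dfrac{\eta}{8(s-1)k}$ | $\dfrac{\eta}{8(s-1)k}$ |
| $\lambda_{\rm gr}\le$ | $\dfrac{\eta}{4s(s-1)^2k(k-1)}\min\Big\{\dfrac{7(1-d)}{4(1+15d)},\dfrac12\Big\}$ | $\dfrac{\eta}{8(s-1)^2k(k-1)}$ |
| $\lambda_{\rm ni}\le$ | $\dfrac{R\eta}{4K}$ | $\dfrac{\eta}{4K}$ |
| $\varepsilon_0=$ | $\min\Big\{\dfrac{R^2\eta}{4K},\ \dfrac{7(1-d)}{(1+15d)s^3}\cdot\dfrac{\eta^2}{64(s-1)^4k^2}\Big\}$ | $\min\Big\{\dfrac{R\eta}{4K},\ \dfrac{\eta^2}{64(s-1)^4k^2}\Big\}$ |

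Since $s\ge2$ and $R\le1$, each entry in the right column is at least the one beside it. The following corollary therefore contains their theorem.

**Corollary 2.** *With the parameters in the right column, every $(\delta,\alpha)$-locally small $A$ with $\varepsilon\le\varepsilon_0$ has $w(\partial A)\ge\frac\eta8\,w(A)$.*

*Proof.* In order, the five error terms in Theorem 1 are at most $\eta/8$, $\eta/8$, $\eta/8$, $\eta/4$ and $\eta/4$. ∎

Section 3 deduces amplified local testability.

### 1.3 Previous work and what is new

To my knowledge, the proof in [KO] is the only earlier one for two-layer systems. Related results for simplicial complexes use "fat faces" [KKL, EK, KM21], averaging operators [KM22, DD], or both [KM25]. First and Kaufman [FK] treat sheaves on posets, assuming a local form of testability. I know of no derivation of the theorem of [KO] from these results.

The difficulty is as follows. A constraint in $A$ can meet another one at any of its $k$ vertices. Using $f(v)<\delta$ separately at each vertex costs $k\delta$, whereas the theorem can afford only about $\delta$.

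To save this factor, [KO] introduce a second, auxiliary density threshold and split the vertices into three classes. They stratify $A$ by the number of vertices above that threshold, and $T$ by the number of members in $A$. They then balance the strata through about twenty numbered estimates.

The new step here is to express ground-graph expansion as an incidence bound that is **linear** in the vertex set (Lemma 3). A linear inequality for sets holds automatically for bounded nonnegative functions. Applying it once, to $\min(f,\delta)$, handles all vertices together. The auxiliary threshold and both stratifications disappear, and no constant has to be chosen during the proof.

The remaining ideas are known. Charging collisions to the links and to the non-intersecting graph is from [KO]. The Cauchy–Schwarz step is that of Kővári, Sós and Turán [KST]. Section 3 is the bit-flipping argument of [SS, KO], written as an extremal choice.

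The proof also avoids two unjustified steps in the arXiv version of [KO].

- The proof of their Lemma 4.11 bounds the number of disjoint partners in $A\cap\sigma$ from below by $Q_{\min}$, which counts partners in all of $\sigma$.
- The proof of their Theorem 4.12 replaces the upper bound $\eta/16+d$ by $(1-\alpha)(1+15d)/16$, which is smaller when $\alpha>0$.

## 2. Proof of Theorem 1

Write $a=w(A)$ and $\mu=(k-1)\lambda_{\rm gr}+\sqrt\varepsilon$.

**Lemma 3.** *For every function $g:V\to[0,\delta]$,*
$$\sum_v g(v)\,w(A_v)\ \le\ \delta a+\mu\sum_v g(v)\,w(E_v).$$

*Proof.* Both sides are affine in $g$, so it suffices to check the corners $g=\delta\mathbf 1_U$ of the cube $[0,\delta]^V$. Put
$$I=\sum_{v\in U}w(A_v),\qquad D=\sum_{v\in U}w(E_v),\qquad h(\tau)=|\tau\cap U|.$$
We must show that $I\le a+\mu D$.

We have $I=\sum_{\tau\in A}w(\tau)h(\tau)$ and $m_{\rm gr}(U,U)=\sum_{\tau\in E}w(\tau)h(\tau)(h(\tau)-1)$. By (2), $m_{\rm gr}(U)=(k-1)D$ and $m_{\rm gr}(V)=k(k-1)w(E)$. Cauchy–Schwarz and (1) give
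$$I^2\le a\sum_{\tau\in A}w(\tau)h(\tau)^2\le aI+a\,m_{\rm gr}(U,U)\le aI+a(k-1)\lambda_{\rm gr}D+\varepsilon D^2.$$
If $I\le a$ or $I\le\sqrt\varepsilon D$, we are done. Otherwise, dividing by $I$ gives $I\le a+(k-1)\lambda_{\rm gr}D+\sqrt\varepsilon D$. ∎

*Proof of Theorem 1.* Let $L$ be the set of $\delta$-large vertices, and put $b=\sum_{v\in L}w(A_v)$. By (2) and local smallness, $b\le\alpha a$.

Give each pair $(\tau,\sigma)$ with $\tau\in A\cap\sigma$ the weight $w(\sigma)$. The total weight is $a$. Every pair satisfies at least one of the following:

- $\sigma\in\partial A$;
- $\tau$ contains a vertex of $L$;
- $\tau$ shares a vertex outside $L$ with another member of $A\cap\sigma$;
- $\tau$ is disjoint from another member of $A\cap\sigma$.

Hence
$$a\le w(\partial A)+b+\sum_{v\notin L}m_v(A_v,A_v)+m_{\rm ni}(A,A).\tag{3}$$
By (1), (2) and the identity $\sum_vw(A_v)=ka$,
$$m_{\rm ni}(A,A)\le Ka\Big(\lambda_{\rm ni}+\frac\varepsilon R\Big),\qquad \sum_{v\notin L}m_v(A_v,A_v)\le(s-1)\Big(k\lambda_{\rm loc}\,a+\sum_{v\notin L}f(v)w(A_v)\Big).\tag{4}$$

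Now apply Lemma 3 to $g=\min(f,\delta)$. By (2), $g(v)w(E_v)\le f(v)m_v(E_v)=m_v(A_v)\le(s-1)w(A_v)$. The lemma therefore gives
$$\delta b+\sum_{v\notin L}f(v)w(A_v)\le\delta a+(s-1)k\mu a.\tag{5}$$
Substituting (4) and (5) into (3),
$$w(\partial A)\ge(1-d)(a-b)-a\Big[(s-1)k\lambda_{\rm loc}+(s-1)^2k\mu+K\Big(\lambda_{\rm ni}+\frac\varepsilon R\Big)\Big].$$
Finally, $(1-d)(a-b)\ge\eta a$. ∎

## 3. Amplified local testability

Let $p$ be a prime power. A code $C\subseteq\mathbb F_p^V$ is *modelled over $X$* if:

- it is defined by checks $e_\tau\cdot c=0$, one for each $\tau\in E$, where $e_\tau$ has support $\tau$;
- for every $\sigma\in T$, the vectors $e_\tau$ with $\tau\in\sigma$ satisfy a linear relation whose coefficients are all nonzero.

Let $A(c)\subseteq E$ be the set of checks violated by a word $c$. Such a relation cannot involve exactly one violated check, so $\partial A(c)=\emptyset$. Put
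$$\operatorname{rej}(c)=\frac{w(A(c))}{w(E)},\qquad \|c\|=\frac{1}{w(V)}\sum_{v:\,c(v)\ne0}w(v),\qquad \operatorname{dist}(c,C)=\min_{x\in C}\|c-x\|.$$
A family of codes, in which $k$ may vary, is *amplified locally testable* with constants $r>0$ and $t\in\mathbb N$ if every code in it satisfies
$$\operatorname{rej}(c)\ge rk\min\{\operatorname{dist}(c,C),\,k^{-t}\}\qquad\text{for all }c.$$

**Theorem 4** ([KO, Main Theorem 2], $s=2$). *Let $s=2$ and $\kappa=\delta-(1-1/p)>0$. Suppose that $X$ has the $((\delta,0),\varepsilon_0)$-unique neighbor property and that $C$ is modelled over $X$. Then for every word $c$,*
$$\operatorname{rej}(c)\ge\min\{\kappa k\operatorname{dist}(c,C),\ \varepsilon_0\}.$$
*In particular, $\varepsilon_0\ge\nu k^{-t'}$ gives amplified local testability with $r=\min\{\kappa,\nu\}$ and $t=t'+1$.*

*Proof.* Since $s=2$, we have $m_v(\tau)=w(\tau)$ and $w(E_v)=2w(v)$. Hence $k\,w(v)/w(V)=w(E_v)/w(E)$.

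Suppose $\operatorname{rej}(c)<\varepsilon_0$. Consider the words $x$ satisfying
$$\operatorname{rej}(x)+\kappa k\|x-c\|\le\operatorname{rej}(c).\tag{6}$$
The word $c$ is one of them. Choose one with $\operatorname{rej}(x)$ minimal.

Suppose that $v$ is $\delta$-large for $A(x)$. With the other coordinates fixed, each check in $E_v$ is satisfied by exactly one value at $v$. So some value leaves violated weight at most $(1-1/p)w(E_v)$ in $E_v$. Switching to it lowers $\operatorname{rej}(x)$ by at least $\kappa w(E_v)/w(E)$, and raises $\kappa k\|x-c\|$ by at most that amount. This preserves (6) and contradicts minimality.

Thus $A(x)$ is $(\delta,0)$-locally small, has density below $\varepsilon_0$, and has no unique neighbor. It is therefore empty. So $x\in C$, and (6) gives the claim. ∎

**Corollary 5.** *Let $s=2$, $1-1/p<\delta<1$ and $R/K\ge k^{-2}$. Suppose that $X$ satisfies the expansion bounds in the right column of the table with $\alpha=0$. Then every code $C\subseteq\mathbb F_p^V$ modelled over $X$ satisfies*
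$$\operatorname{rej}(c)\ge\min\Big\{\kappa k\operatorname{dist}(c,C),\ \frac{(1-\delta)^2}{64k^2}\Big\}.$$
*These codes are therefore amplified locally testable with $t=3$ and $r=\min\{\kappa,(1-\delta)^2/64\}$.*

*Proof.* Corollary 2 gives $\varepsilon_0=(1-\delta)^2/(64k^2)$. Apply Theorem 4. ∎

This contains the title theorem of [KO] (their Corollary 1.19 and Theorem 5.1). That theorem assumes $R^2/K\ge k^{-2}$ and obtains the smaller constant $r=7\kappa(1-\delta)^3/(512(1+15\delta))$.

**Two remarks on the statements in [KO].**

1. Their Theorem 5.1 prints $t=2$, while its proof and their introduction give $t=3$. Example A shows that $t=2$ is false.
2. They introduce and apply the reduction in Theorem 4 only for $s=2$, but their Theorem 3.5 and Corollary 3.7 are printed for all $s$. Example B shows that both are false for $s=4$. The reduction does hold for all $s$ if largeness is measured by $w(A_v)/w(E_v)$. The proof above then works with $\kappa k$ replaced by their constant $2\kappa k/s$, because $2w(v)\le w(E_v)\le s\,w(v)$.

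## Appendix. The statements cannot be strengthened in these ways

Nothing above depends on this appendix.

### Example A: the term $k\sqrt\varepsilon$ and the exponent $t=3$ are optimal

Let $q$ be a prime not dividing $p$. Put $k=q+1$ and $n=q^2+q+1$. Regard the projective plane $P$ over $\mathbb F_q$ as the set of nonzero binary quadratic forms up to scalars. Let $L_1,\dots,L_k$ be the nonzero binary linear forms up to scalars.

In the matrix $(L_iL_j)$, row $i$ and column $i$ both list the line of multiples of $L_i$. These $k$ lines are distinct. By unique factorization, entries repeat only in transposed positions.

**The system.** Let $V=P\times\{1,\dots,N\}$, and let $E$ consist of all $k$-sets that project onto a line. Choose a uniform $\gamma\in\mathrm{PGL}_3(\mathbb F_q)$ and independent uniform labels $z_{ij}\in\{1,\dots,N\}$. Set
$$M_{ij}=(\gamma(L_iL_j),\,z_{ij}).$$
Let $\Omega$ be the event that all entries are distinct. It has probability $\theta=(1-1/N)^{\binom k2}$ and is independent of any single entry.

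Conditioned on $\Omega$, let $\sigma$ be the set of rows and columns of $M$, weighted by its probability. This defines a $(2,k,2k)$-system with $R=1$. By symmetry, $w$ is constant on $V$ and on $E$, so all the graphs are regular by (2).

**Expansion.** Since $M$ and its transpose have the same distribution, a random edge of each graph is obtained by conditioning one of the following experiments on $\Omega$.

- *Ground graph.* Take the entries at two distinct positions in a row. They form a uniform pair of vertices over distinct points.
- *Non-intersecting graph.* Take two distinct rows. They form a uniform pair of members of $E$ over distinct lines.
- *Link of $v$.* Take the row and column through a uniform position $(i,j)$, given $M_{ij}=v$. Their lines coincide when $i=j$, which has probability $1/k$. Otherwise they are a uniform distinct pair among the $k$ lines through the point below $v$. So the row and column are independent uniform members of $E_v$.

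Before conditioning, both ends lie in a given set of density $u$ with probability at most $u^2$. This is clear for links. In the other two cases, let $u_1,\dots,u_n$ be the densities of the set in the $n$ fibres. The probability is then $(n^2u^2-\sum_i u_i^2)/(n(n-1))\le u^2$.

After conditioning, the probability is at most $u^2/\theta$. Put $\lambda=1/\theta-1$. For $u\le1/2$ we have $u-u^2/\theta\ge(1-\lambda)u(1-u)$. The definition of an expander is symmetric under complements, so all the graphs are $\lambda$-expanders. For fixed $q$, $\lambda\to0$ as $N\to\infty$.

**Unique neighbors.** Let $A$ consist of all members of $E$ over one fixed line. Then $f\le1/k$ and $\varepsilon=1/n=1/(k^2-k+1)$. Every $\sigma$ contains $0$ or $2$ members of $A$, so $\partial A=\emptyset$.

Take $\delta=2/k$ and $\alpha=0$, and let $N\to\infty$ and then $q\to\infty$. Both $\eta$ and $k\sqrt\varepsilon$ tend to $1$, and the other terms in Theorem 1 tend to $0$. Thus for $s=2$ the coefficient of $k\sqrt\varepsilon$ cannot be replaced by any constant below $1$.

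**Testability.** Let $C$ be defined by $\sum_{v\in\tau}c(v)=0$ for all $\tau\in E$. It is modelled over $X$, because the row checks and the column checks of $M$ have the same sum.

Changing one label in a check shows that a codeword is constant on each fibre, so it is a function on $P$. Summing its checks over the lines through a point $x$ gives $q\,c(x)+\sum_{y\in P}c(y)=0$. Hence every codeword is constant.

For distinct lines $\ell,\ell'$, let $c$ be the pullback of $\mathbf 1_\ell-\mathbf 1_{\ell'}$ to $V$. Every other line meets each of them once, so $\operatorname{rej}(c)\le2/n$. The word is nonzero over $2q\ge k$ points and zero over $n-2q\ge k$ points. Hence $\operatorname{dist}(c,C)\ge k/n\ge1/k$.

Amplified local testability now forces $r\le2k^{t-1}/n$ for arbitrarily large $k$. Therefore $t\ge3$.

### Example B: Theorem 4 fails for $s=4$

Let $N\ge4$ be even. Let $V$ consist of disjoint layers $V_i$ of size $3$, indexed by $i\in\mathbb Z/N$. Let $E$ consist of all $9N$ edges between consecutive layers.

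A member of $T$ consists of the eight edges joining two vertices of some $V_i$ to all of $V_{i-1}$ and to one vertex of $V_{i+1}$. Give every such set weight $1$. This is a $(4,2,8)$-system, with $w$ constant on $V$ and on $E$.

A vertex $v$ lies in six members of $T$ with three backward edges and one forward edge, in nine with two forward edges, and in three with two backward edges. Its backward edges thus have total $m_v$-weight $54+6=60$, and its forward edges have $18+18=36$.

Suppose that $A\neq\emptyset$ has density below $1/9$ and $\partial A=\emptyset$. Since $|A|<N$, there is an $i$ such that $A$ has no edge between $V_{i-1}$ and $V_i$, but contains an edge $ux$ with $u\in V_i$ and $x\in V_{i+1}$. Then $\partial A=\emptyset$ forces $u'x\in A$ for all $u'\in V_i$, so $f(x)\ge60/96=5/8$. The system therefore has the $((5/8,0),1/9)$-unique neighbor property, and $5/8>1/2$.

All degrees in each $\sigma$ are even, so the binary repetition code is modelled over this system. However, the indicator of $N/2$ consecutive layers has distance $1/2$ from the code and rejection probability $2/N$, which tends to $0$.

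## References

- **[AC]** N. Alon and F. R. K. Chung, *Explicit construction of linear sized tolerant networks*, Discrete Math. 72 (1988).
- **[DD]** Y. Dikstein and I. Dinur, *Coboundary and cosystolic expansion without dependence on dimension or degree*, APPROX/RANDOM 2024.
- **[EK]** S. Evra and T. Kaufman, *Bounded degree cosystolic expanders of every dimension*, STOC 2016.
- **[FK]** U. A. First and T. Kaufman, *Cosystolic expansion of sheaves on posets with applications to good 2-query locally testable codes and lifted codes*, arXiv:2403.19388.
- **[KKL]** T. Kaufman, D. Kazhdan and A. Lubotzky, *Ramanujan complexes and bounded degree topological expanders*, FOCS 2014.
- **[KM21]** T. Kaufman and D. Mass, *Unique-neighbor-like expansion and group-independent cosystolic expansion*, ISAAC 2021; arXiv:2211.09482.
- **[KM22]** T. Kaufman and D. Mass, *Double balanced sets in high dimensional expanders*, APPROX/RANDOM 2022; arXiv:2211.09485.
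- **[KM25]** T. Kaufman and D. Mass, *Improved small set expansion in high dimensional expanders*, arXiv:2512.10385.
- **[KO]** T. Kaufman and I. Oppenheim, *High dimensional expansion implies amplified local testability*, arXiv:2107.10488; APPROX/RANDOM 2022, LIPIcs 245, 5:1–5:10.
- **[KST]** T. Kővári, V. T. Sós and P. Turán, *On a problem of K. Zarankiewicz*, Colloq. Math. 3 (1954).
- **[SS]** M. Sipser and D. A. Spielman, *Expander codes*, IEEE Trans. Inform. Theory 42 (1996).
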